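\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Aux}{\mathrm{Aux}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pl}{\operatorname{Pl}}
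\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sZ}{\mathsf{Z}}

\title{The motivic volume on higher $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the motivic volume, or motivic nearby fibre, to a map of $E_\infty$-ring spectra $K(\Var_F)\to K(\Var_k)[\LL^{-1}]$, where $F$ is a valued field with an angular component map and with residue field $k$ of characteristic zero. For this, we consider functors on a category of spans of definable sets, and show that admitting an integral in one valued field variable is a property of such a functor. Imposing this property makes every definable set dualizable, and the volume is obtained from its categorical dimension. As an application, we show that relations in the higher $K$-groups of varieties specialize in smooth proper families after inverting $\LL$.
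\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck ring of varieties over a field $k$ is the ring of components of a spectrum $K(\Var_k)$, constructed by Zakharevich \cite{Zak} and Campbell \cite{Cam}. Its higher homotopy groups contain invariants of piecewise automorphisms, and more generally of group actions on varieties. A basic problem is to decide which of the classical constructions on the Grothendieck ring come from maps of spectra. Campbell \cite[\S 6]{Cam} raised this question for motivic integration, and Campbell--Wolfson--Zakharevich \cite{CWZ} raised it for motivic measures.

The \emph{motivic volume} falls under both questions. It is a ring homomorphism
\[K_0(\Var_{k((t))})\longrightarrow K_0(\Var_k),\qquad \operatorname{char}k=0,\]
which sends a variety with good reduction to its special fibre. It first appeared, with the class $\LL$ of the affine line inverted, as the motivic nearby fibre of Denef--Loeser \cite{DL}. Hrushovski--Kazhdan \cite{HK} obtained it as an integral over definable sets, and Nicaise--Shinder \cite{NS} used it to prove that stable rationality specializes. In these constructions one computes the volume from a choice, such as a normal crossings model or a cell decomposition, and proves that two choices give equal classes. A map of spectra requires homotopies in place of these equalities, together with all their higher coherences. The goal of this paper is to construct such a map.

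Recall that an \emph{angular component map} on a valued field $F$ with residue field $k$ is a homomorphism $\ac\colon F^\times\to k^\times$ that agrees with the residue map on units. On Laurent or Puiseux series we always take the leading coefficient. An action of a discrete group $G$ on an $F$-variety $X$ defines a map $[X]\colon BG\to\Omega^\infty K(\Var_F)$.

\begin{theorem}[The spectral motivic volume]\label{thm:main}
Let $F$ be a valued field with valuation ring $\cO_F$ and residue field $k$ of characteristic zero, equipped with an angular component map. There is a map of $E_\infty$-ring spectra
\[\Vol\colon K(\Var_F)\longrightarrow K(\Var_k)[\LL^{-1}]\]
with the following properties.
\begin{enumerate}
\item If $F=k((t))$ or $F=\bigcup_n k((t^{1/n}))$, then $\pi_0\Vol$ is the motivic volume followed by localization at $\LL$.
\item Let $G$ act on a smooth proper $\cO_F$-scheme $\cX$. Then $\Vol\circ[\cX_F]$ and $[\cX_k]$ become homotopic on every finite complex mapping to $BG$. In particular, they induce the same homomorphism $\pi_*^s(BG_+)\to K_*(\Var_k)[\LL^{-1}]$.
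\item If $k$ lifts to a subfield of $\cO_F$, then the composite of the base change map $K(\Var_k)\to K(\Var_F)$ with $\Vol$ is the localization map.
\end{enumerate}
\end{theorem}

The valuation may have any rank. We will in fact define $\Vol$ on the $K$-theory of all definable sets over $F$, as Hrushovski and Kazhdan do for $K_0$. The following consequences do not mention valuations.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item Let $\cX$ and $\cY$ be smooth proper schemes over a $\QQ$-scheme $S$, with fibrewise actions of a group $G$, and let $\alpha\in\pi_n^s(BG_+)$. The set of points $s\in S$ such that $[\cX_{\bar s}]_*\alpha=[\cY_{\bar s}]_*\alpha$ in $K_n(\Var_{\overline{\kappa(s)}})[\LL^{-1}]$ is closed under specialization.
\item Let $k\subset F$ be fields of characteristic zero. If $F=k((t))$, or if both fields are algebraically closed, then the map of $E_\infty$-rings $K(\Var_k)[\LL^{-1}]\to K(\Var_F)[\LL^{-1}]$ has a retraction.
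\end{enumerate}
\end{corollary}

Let us explain where the coherences come from. We work with Mackey functors on definable sets, that is, with theories of functions that can be pulled back along all definable maps and summed over the residue field and the value group. An open ball is the disjoint union of any one of its points and of the maximal open balls missing that point, and these balls are indexed by the residue field and the value group. Hence the integrals of a function over balls satisfy a linear equation, which makes sense in every Mackey functor. We show that an integral exists if and only if the associated linear operator is bijective, provided that $\LL$ is invertible. It follows that integrals are unique, that all morphisms preserve them, and that their existence passes to extensions.

The spectral Mackey functors whose homotopy groups admit an integral therefore form a symmetric monoidal localization. In this localization the valued field is a dualizable object, as can be checked in the homotopy category. Every definable set is a summand of a product of sorts, so it is dualizable too, and we take its dimension. Only definable families of subsets of the line have to be analyzed. Fubini's theorem and invariance under definable bijections are formal consequences, and the construction uses neither resolution of singularities nor weak factorization.

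\begin{remark}
On $K_0$, the motivic volume exists without inverting $\LL$, and over $k((t))$ it can be refined by a monodromy action \cite{HK,NS}. We do not lift these two refinements. The invertibility of $\LL$ is used in an essential way in Lemma~\ref{lem:unique}.
\end{remark}

\subsection*{Relation to other work}
Cohomological motivic measures were lifted to spectra in \cite{CWZ,BGN}. The closest work is the recent preprint \cite{CMI}, which also records an announcement by Wolfson of joint work with Nanavaty on lifting motivic integration. It lifts integration on arc spaces: the source of the map in \cite[Theorem 3.4.1]{CMI} is a completed spectrum of bounded densities on the jets of a given variety. Theorem~\ref{thm:main} concerns the Hrushovski--Kazhdan form of the theory. Its source is the $K$-theory of all varieties over the valued field, it involves no densities, and its target is not completed. To our knowledge, the motivic volume had not previously been extended to the higher $K$-groups.

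Several of our ingredients are known. The decomposition of the line relative to a finite set is standard in the model theory of valued fields \cite{Pas,HK,CHR}, and integration one variable at a time underlies both \cite{CL} and \cite{HK}. The principle that transfers are unique once the diagonal defines a self-duality comes from the theory of ambidexterity \cite{HL,Har}. In Section~\ref{sec:gamma} we use Zakharevich's filtration by dimension \cite{Zak}, a version of the homotopy orbit theorem of \cite{BGMMZ}, and the dilation argument from the classical theory of scissors congruence \cite{Dup}.

\subsection*{Organization of the paper}
Section~\ref{sec:mackey} introduces Mackey functors and integrals, and states the main step of the construction (Theorem~\ref{thm:int}). We study the one-variable integral in Section~\ref{sec:one} and prove Theorem~\ref{thm:int} in Section~\ref{sec:proof}. In Section~\ref{sec:gamma} we remove the contribution of the value group and define $\Vol$. Its properties are verified in Section~\ref{sec:compare}.

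\subsection*{Notations and conventions}
If $\cT$ is a category with finite disjoint unions and products, $K(\cT)$ is the group completion of its maximal subgroupoid under disjoint union. The product makes it an $E_\infty$-ring \cite{GGN}. For a field $k$ of characteristic zero, $\Cons_k$ is the category of constructible sets over $k$ and maps with constructible graph. Its maximal subgroupoid $\Var_k$ is equivalent to the groupoid of varieties and piecewise isomorphisms, and $K(\Var_k)$ is Zakharevich's spectrum by \cite[Theorem 4.1]{KLMMS}. We write $[-,-]$ for homotopy classes of maps.

\section{Mackey functors on definable sets}\label{sec:mackey}

\subsection{Definable sets}
Let $F$ be as in Theorem~\ref{thm:main}, and put $\ac(0)=0$. The map $\ac$ extends to every algebraically closed valued extension of $F$, since the multiplicative group of the residue field of such an extension is divisible. We fix a sufficiently saturated, nontrivially valued, algebraically closed extension $\VF$ with such a map. It has valuation $v$, valuation ring $\cO$, residue field $\kk$ and value group $\Gamma$. \emph{Definable} means definable in the three-sorted structure $(\VF,\kk,\Gamma;v,\ac)$ with parameters from $F$.

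We use the following form of quantifier elimination. It combines Pas's theorem \cite{Pas} with quantifier elimination for algebraically closed fields and for divisible ordered abelian groups.
\begin{itemize}
\item[(QE)] Every definable subset of $\VF^n\times\kk^a\times\Gamma^b$ is a finite Boolean combination of conditions of the following two kinds, for finitely many $p_i\in F[x_1,\dots,x_n]$: polynomial equations over $k$ in the $\kk$-coordinates and the $\ac(p_i(x))$, and $\ZZ$-linear inequalities in the $\Gamma$-coordinates and the $v(p_i(x))$.
\end{itemize}

Let $\Def_F$ be the category of definable sets and definable maps. It has finite limits and finite disjoint unions, and each injection is the inclusion of a summand. We call $Y\to S$ \emph{auxiliary} if it factors through a definable injection $Y\to S\times\kk^a\times\Gamma^b$. Auxiliary maps include the injections, and they are closed under composition, base change and disjoint union over $S$. Let $\Aux(S)$ be the groupoid of auxiliary maps to $S$, and put $\Aux_F=\Aux(\pt)$. In $K_0(\Aux_F)$ we have the classes
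\[\LL=[\kk],\qquad \rho=[\Gamma_{>0}].\]

If $v(x)\ge r$, let $\ac_r(x)$ be $\ac(x)$ if $v(x)=r$, and $0$ otherwise. This is additive in $x$. For $p=(a,c,r)\in P:=\VF\times\kk\times\Gamma$ put
\[B(p)=\{x\in\VF : v(x-a)\ge r,\ \ac_r(x-a)=c\}.\]
This is an open ball of radius $r$, that is, a set of the form $\{x: v(x-x_0)>r\}$. We have
\begin{equation}\label{eq:ball}
B(a,0,r)=\{a\}\sqcup\coprod_{s>r,\ c\neq0}B(a,c,s),\qquad \VF=\{a\}\sqcup\coprod_{s\in\Gamma,\ c\ne 0}B(a,c,s).
\end{equation}
Moreover, if $v(a-a')=s$, then
\begin{equation}\label{eq:centre}
B(a,c,s')=B(a',c,s')\ \text{ for } s'<s,\qquad B(a,c,s)=B(a',c+\ac(a-a'),s).
\end{equation}

\subsection{Mackey functors}
Let $\Span$ be the $(2,1)$-category whose objects are the definable sets and whose morphisms from $X$ to $Y$ are the spans $X\leftarrow Z\to Y$ with auxiliary left leg; see \cite{Bar}. Disjoint union is a biproduct in $\Span$, and the product of sets defines a symmetric monoidal structure that distributes over it. Let $\cC$ be the $\infty$-category of functors from $\Span^{\mathrm{op}}$ to spectra that preserve finite products. It is stable and presentably symmetric monoidal under Day convolution, and its limits and colimits are computed objectwise. The Yoneda functor $X\mapsto h_X$ is symmetric monoidal and preserves finite sums. The unit is given by $\one(S)=K(\Aux(S))$, and the internal hom from $h_S$ to $E$ is $E(S\times-)$.

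A \emph{Mackey functor} is a functor $N$ from $\Span^{\mathrm{op}}$ to abelian groups that preserves finite products. The homotopy groups of objects of $\cC$ are examples. We write elements of $N(S)$ as functions of $s\in S$. Thus pullback is written as substitution, transfer along an auxiliary map as a sum $\sum$ over the fibres, and transfer along an injection as extension by zero. An identity that holds ``whenever'' a definable condition is satisfied is an identity of pullbacks to the set defined by that condition. The functoriality of $N$ says that sums can be iterated, can be reindexed by definable bijections, and commute with substitution.

The ring $K_0(\Aux(S))$ acts on $N(S)$ by $[Y]\cdot n=\sum_{y\in Y_s}n(s)$. We call $N$ \emph{$\LL$-local} if $\LL$ acts invertibly.

For definable functions $r<s$ from $S$ to $\Gamma$, we have
\begin{equation}\label{eq:interval}
[(r,\infty)]=\rho,\qquad [(r,s)]=-1\qquad\text{in }K_0(\Aux(S)).
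\end{equation}
The second identity holds because the midpoint divides $(r,s)$ into a point and two copies of $(r,s)$. Consider the operator $(Tu)(s)=\sum_{s'>s}u(s')$ on $N$-valued functions of a variable $s$ which ranges over $\Gamma$ or over a ray $[r,\infty)$. By \eqref{eq:interval} we have $T^2=-T$. So if $N$ is $\LL$-local, the operator
\begin{equation}\label{eq:R}
R_n=1-(\LL^n-1)T\quad\text{is invertible, with inverse}\quad 1+(1-\LL^{-n})T.
\end{equation}
Applying $T^2=-T$ to the constant function $1$ gives $\rho^2=-\rho$. Hence $\beta:=1+(1-\LL^{-1})\rho$ is a unit of $K_0(\Aux_F)[\LL^{-1}]$, and
\begin{equation}\label{eq:beta}
\beta=1+(\LL-1)\rho\beta .
\end{equation}
In view of \eqref{eq:ball}, this is the value that one expects for the volume of an open ball.

\subsection{Integrals}

\begin{definition}
An \emph{integral} on an $\LL$-local Mackey functor $N$ is a morphism of Mackey functors $N(-\times\VF)\to N$, written $f\mapsto\int f(x)\,dx$, such that for all definable maps $(a,c,r)\colon S\to P$, all $n\in N(S)$ and all $f\in N(S\times\VF)$ we have
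\begin{itemize}
\item[(I1)] $\int 1_{x=a}\,n\,dx=n$;
\item[(I2)] $\int f(x+a)\,dx=\int f(x)\,dx$;
\item[(I3)] $\int 1_{B(a,c,r)}(x)\,n\,dx=\beta n$.
\end{itemize}
We write $\int_Bf$ for $\int 1_Bf$. A Mackey functor is \emph{integrable} if it is $\LL$-local and admits an integral.
\end{definition}

Let $M=\one[\LL^{-1}]\in\cC$, so that $M(S)=K(\Aux(S))[\LL^{-1}]$. We will see that $\pi_0M$ has exactly one integral. The main step towards Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:int}
There is a map of $E_\infty$-rings
\[\Int\colon K(\Def_F)\longrightarrow K(\Aux_F)[\LL^{-1}]\]
whose restriction to $K(\Aux_F)$ is the localization map. If $A\in\Aux_F$ and $X\subset A\times\VF^n$ is definable, then $\Int[X]=\sum_{A}\int\cdots\int 1_X\,dx_1\cdots dx_n$.
\end{theorem}

\section{Analysis of the one-variable integral}\label{sec:one}

\subsection{An integral on the homotopy groups of $M$}
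Put $\rv(x)=(\ac(x),v(x))$. For a finite set $C\subset\VF$, call $x$ and $x'$ \emph{$C$-equivalent} if $\rv(x-y)=\rv(x'-y)$ for all $y\in C$.

\begin{lemma}\label{lem:tree}
Let $C\subset B\subset S\times\VF$ be definable sets, where $C$ has finite fibres over $S$. Suppose that the fibres of $B$ are open balls, or else that $B=S\times\VF$ and the fibres of $C$ are nonempty.
\begin{enumerate}
\item The fibrewise $C$-equivalence classes in $B$ are the points of $C$ and open balls. They are the fibres of a definable surjection $B\to Q(B,C)$ over $S$, where $Q(B,C)\to S$ is auxiliary.
\item Let $w\in\pi_0M(Q(B,C))$ be $1$ on the points and $\beta$ on the balls. If the fibres of $B$ are open balls, then $\sum_{Q(B,C)}w=\beta$ in $\pi_0M(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By saturation, the fibres of $C$ have bounded cardinality. We argue by induction on the bound. After partitioning $S$, we may assume that all fibres have $n$ elements. Let $r$ be the radius of $B$, with $r=-\infty$ if $B=S\times \VF$. For $n=0$ there is a single class. For $n=1$ the claims follow from \eqref{eq:ball} and \eqref{eq:beta}.

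Let $n\ge2$. Let $a$ be the barycentre of $C$, and let $s>r$ be the minimum of $v(y-y')$ over $y,y'\in C$. Both are definable functions on $S$. Since $v(n)=0$, we have $v(a-y)\ge s$ for all $y\in C$. Thus
\[B=\coprod_{r<s'<s,\ c\neq0}B(a,c,s')\ \sqcup\ \coprod_{c\in\kk}B(a,c,s).\]
Each ball in the first union is a single class. Each ball $B'$ in the second union contains fewer than $n$ points of $C$. On $B'$ the relations defined by $C$ and by $C\cap B'$ agree, because $\rv(x-y)$ is constant on an open ball that does not contain $y$. The induction hypothesis over $S\times\kk$ now proves (1). In case (2) it shows, together with \eqref{eq:interval}, that the total weight is $-(\LL-1)\beta+\LL\beta=\beta$.
\end{proof}

\begin{proposition}\label{prop:exist}
The Mackey functor $\pi_jM$ is integrable for every $j$.
\end{proposition}

\begin{proof}
Fix $S$. The definable sets $C\subset S\times\VF$ with finite nonempty fibres form a directed poset. Write $q_C\colon S\times\VF\to Q_C$ for the quotient from Lemma~\ref{lem:tree}, and $w_C$ for its weight function.

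Every definable subset of $S\times\VF\times\kk^a\times\Gamma^b$ is pulled back from $Q_C\times\kk^a\times\Gamma^b$ for some $C$. Indeed, apply (QE), and let the fibre of $C$ over $s$ consist of $0$ and the roots of those $p_i(s,-)$ that are not identically zero. Since $\rv$ is multiplicative, $\rv(p_i(s,x))$ depends only on $s$ and the $C$-equivalence class of $x$. Applying this to auxiliary sets and to graphs of isomorphisms, we find that $\Aux(S\times\VF)$ is the filtered colimit of the groupoids $\Aux(Q_C)$. Hence
\[\pi_jM(S\times\VF)=\operatorname{colim}_C\,\pi_jM(Q_C).\]
For $g\in\pi_jM(Q_C)$ we define
\[\int q_C^*g=\sum_{Q_C}w_C\,g.\]
If $C\subset C'$, then the transfer of $w_{C'}$ along $Q_{C'}\to Q_C$ is $w_C$. This is clear over the points of $C$, and elsewhere it is Lemma~\ref{lem:tree}(2) for the family of balls formed by the fibres of $q_C$. So $\int$ is well defined.

The map $\int$ commutes with pullback in $S$ by construction. Let $S'\subset S\times\kk^a\times\Gamma^b$. By the second paragraph, $\pi_jM(S'\times\VF)$ is also the colimit of the groups $\pi_jM(S'\times_SQ_C)$, where $C$ runs only through the subsets of $S\times\VF$. So the compatibility of $\int$ with the transfer along $S'\to S$ is an interchange of two sums. Translating $C$ proves (I2). For (I1) and (I3), take $C$ to be the graph of $a$ and use \eqref{eq:beta}.
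\end{proof}

\subsection{A linear equation for the integral}
Let $N$ be an $\LL$-local Mackey functor. Everything below takes place over an arbitrary definable parameter set, which we omit from the notation. Define
\begin{align*}
\sB(N)&=\{m\in N(P) : m(p)=m(p')\text{ whenever }B(p)=B(p')\},\\
\sZ(N)&=\{e\in N(\VF\times\Gamma): e(a,r)-e(a,s)=e(a',r)-e(a',s)\text{ whenever }r<s=v(a-a')\}.
\end{align*}
These are Mackey functors in the parameter set, and they are left exact in $N$. We regard $f\in N(\VF)$ as the element $(a,r)\mapsto f(a)$ of $\sZ(N)$. For $m\in\sB(N)$ put
\[(Dm)(a,r)=m(a,0,r)-\sum_{s>r}\sum_{c\neq0}m(a,c,s).\]
For $r<s$ we have
\[(Dm)(a,r)-(Dm)(a,s)=m(a,0,r)-\sum_{r<s'<s}\sum_{c\ne0}m(a,c,s')-\sum_{c\in\kk}m(a,c,s).\]
By \eqref{eq:centre}, this does not change if we replace $a$ by $a'$ with $v(a-a')=s$. So we have a morphism of Mackey functors
\[D\colon\sB(N)\longrightarrow\sZ(N),\]
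which is natural in $N$.

Suppose that $N$ has an integral. For $f\in N(\VF)$ put $m_f(p)=\int_{B(p)}f$. Since $\int$ commutes with sums, \eqref{eq:ball} and (I1) give
\begin{equation}\label{eq:solve}
Dm_f=f,\qquad \int f=f(a)+\sum_{s\in\Gamma}\sum_{c\neq0}m_f(a,c,s)\quad\text{for all }a.
\end{equation}

\begin{lemma}\label{lem:unique}
If $N$ is integrable, then $D$ is injective. Consequently, the integral on $N$ is unique, every morphism between integrable Mackey functors commutes with the integrals, and iterated integrals may be interchanged.
\end{lemma}

\begin{proof}
For $e\in N(\VF\times\Gamma)$, $p=(a,c,r)\in P$ and $s\ge r$, put
\[(\Av e)(p,s)=\int_{B(p)}e(x,s)\,dx.\]
The operator $\Av$ commutes with $R=R_1$, acting in the variable $s$. For $m\in\sB(N)$ put $m^\circ(x,s)=m(x,0,s)$. We claim that
\begin{equation}\label{eq:average}
\Av(Dm)=R\Av(m^\circ).
\end{equation}
It suffices to show that $\int_{B(p)}m(x,c',s)\,dx=\int_{B(p)}m(x,0,s)\,dx$ whenever $s>r$ and $c'\ne0$. Introduce a further parameter $y\in B(0,c',s)$. Then $m(x,c',s)=m(x+y,0,s)$, and $B(p)$ is stable under translation by $y$. By (I2), the desired identity holds after pullback to the larger parameter set. Now integrate over $y$, use (I3), and cancel the unit $\beta$. This proves \eqref{eq:average}.

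If $Dm=0$, then $\Av(m^\circ)=0$ by \eqref{eq:R}. But $\Av(m^\circ)(p,r)=\beta m(p)$ by (I3), since $B(x,0,r)=B(p)$ for $x\in B(p)$. Thus $m=0$.

Let $\varphi\colon N'\to N$ be a morphism between Mackey functors with chosen integrals. Then $D(\varphi m_f)=\varphi f=Dm_{\varphi f}$, so $\varphi m_f=m_{\varphi f}$. By \eqref{eq:solve}, $\varphi$ commutes with the integrals. The case $\varphi=\id$ gives uniqueness. Finally, $N(-\times\VF)$ inherits an integral from $N$, and the case of the morphism $\int\colon N(-\times\VF)\to N$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:criterion}
An $\LL$-local Mackey functor $N$ is integrable if and only if $D\colon\sB(N)\to\sZ(N)$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose that $N$ is integrable. We must show that $D$ is surjective. Given $e\in\sZ(N)$, put $g=R^{-1}e\in N(\VF\times\Gamma)$, and define $m\in\sB(N)$ by $m(p)=\beta^{-1}(\Av g)(p,r)$, where $r$ is the radius of $B(p)$. For $s\ge r$, interchanging the integrals gives
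\[\Av(m^\circ)(p,s)=\beta^{-1}\int_{x\in B(p)}\int_{v(y-x)>s}g(y,s)\,dy\,dx=(\Av g)(p,s).\]
By \eqref{eq:average}, the element $e'=e-Dm$ of $\sZ(N)$ satisfies $\Av e'=0$.

We show that $e'=0$. If $s>r$, $c\neq0$ and $x\in B(a,c,s)$, then $e'(x,r)=e'(x,s)+e'(a,r)-e'(a,s)$. The integral of $e'(x,s)$ over $B(a,c,s)$ vanishes. So \eqref{eq:ball} and \eqref{eq:beta} give
\[0=\int_{B(a,0,r)}e'(x,r)\,dx=e'(a,r)+(\LL-1)\beta\sum_{s>r}\bigl(e'(a,r)-e'(a,s)\bigr)=\beta\,(Re')(a,r).\]
Hence $e'=0$.

Conversely, suppose that $D$ is an isomorphism. For $f\in N(\VF)$ put $m_f=D^{-1}f$, and define $\int f$ by the second formula in \eqref{eq:solve} with $a=0$. This is a morphism of Mackey functors. The right-hand side of that formula does not depend on $a$. Indeed, if $v(a-a')=s$, then the equation $(Dm_f)(a,s)=f(a)$ turns it into
\[\sum_{s'<s}\sum_{c\neq0}m_f(a,c,s')+\sum_{c\in\kk}m_f(a,c,s),\]
which is the same for $a$ and $a'$ by \eqref{eq:centre}. As $D$ commutes with translations, (I2) follows.

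For $n\in N(S)$, multiplication by $n$ is a morphism of Mackey functors $\pi_0M(S\times-)\to N(S\times-)$. It commutes with $D$, which is bijective on both sides by Proposition~\ref{prop:exist} and the first part of the proof. Therefore $\int(\phi\, n)=(\int\phi)\,n$ for all $\phi\in\pi_0M(S\times\VF)$. So (I1) and (I3) follow from the corresponding properties of $\pi_0M$.
\end{proof}

\begin{corollary}\label{cor:closed}
The class of integrable Mackey functors is closed under kernels, cokernels, extensions, direct sums, products, and the operations $N\mapsto N(S\times-)$.
\end{corollary}

\begin{proof}
Kernels and cokernels inherit integrals by Lemma~\ref{lem:unique}, and the last three cases are clear. Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ and $N''$ integrable. Then $N$ is $\LL$-local.

We claim that $\sB(N)\to\sB(N'')$ is surjective. Lift an element of $\sB(N'')$ to $m\in N(P)$. On the set where $B(p)=B(p')$, the function $z(p,p')=m(p)-m(p')$ takes values in $N'$. For $p=(a,c,r)$ put
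\[n(p)=\beta^{-1}\int_{B(p)}z\bigl(p,(x,0,r)\bigr)\,dx\ \in N'(P).\]
By (I3), $n(p)-n(p')=z(p,p')$ whenever $B(p)=B(p')$. So $m-n$ is a lift in $\sB(N)$.

Thus $D$ maps the exact sequence $0\to\sB(N')\to\sB(N)\to\sB(N'')\to0$ to the exact sequence $0\to\sZ(N')\to\sZ(N)\to\sZ(N'')$. It is an isomorphism on the outer terms, hence also on the middle term. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{Proof of Theorem \ref{thm:int}}\label{sec:proof}

Let $\cI\subset\cC$ be the full subcategory of objects all of whose homotopy Mackey functors are integrable.

\begin{lemma}\label{lem:local}
The inclusion $\cI\subset\cC$ has a left adjoint, which is a symmetric monoidal localization. The category $\cI$ is stable and presentable, and its unit is $M$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:closed}, $\cI$ is closed under shifts, cofibres, sums and products, hence under all limits and colimits. A full subcategory of a presentable $\infty$-category that is closed under limits and filtered colimits is presentable and reflective \cite{RaS}. If $E\in\cI$, then the internal hom from any $h_S$ to $E$ lies in $\cI$. Passing to limits, the same holds for the internal hom from any object of $\cC$. So the local equivalences are stable under tensor products, and the localization is symmetric monoidal \cite[Proposition 2.2.1.9]{Lur}. Finally, $\one\to M$ is a local equivalence because $\LL$ acts invertibly on the objects of $\cI$, and $M\in\cI$ by Proposition~\ref{prop:exist}.
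\end{proof}

In particular, the unit of $\cI$ is compact and has endomorphism ring $K(\Aux_F)[\LL^{-1}]$. Let $H_X\in\cI$ be the localization of $h_X$, so that $[H_X,E]=\pi_0E(X)$ for $E\in\cI$. We use the same symbol for a definable map $X\to Y$ and the induced map $H_X\to H_Y$. The diagonal $\Delta\colon X\to X\times X$ is injective. Hence the span $X\times X\leftarrow X\to\pt$ defines a pairing
\[\delta_X\colon H_X\otimes H_X\longrightarrow M.\]

\begin{proposition}\label{prop:dual}
For every definable set $X$, the pairing $\delta_X$ exhibits $H_X$ as its own dual.
\end{proposition}

\begin{proof}
First let $X=\VF$ and $H=H_{\VF}$. Write $[x]\in\pi_0H(\VF)$ for the class of the identity of $H$. Since $\pi_0H$ is integrable, we can form
\[\eta=\int[x]\,dx\ \in\ \pi_0H(\pt)=[M,H].\]
For $E\in\cI$ and $f\in[H_S\otimes H,E]=\pi_0E(S\times\VF)$ we have
\begin{equation}\label{eq:eta}
f\circ(\id\otimes\eta)=\int f(s,x)\,dx\quad\text{in }\pi_0E(S).
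\end{equation}
Indeed, $f$ is adjoint to a morphism $H\to E(S\times-)$ in $\cI$ that sends $[x]$ to $f$, and this morphism commutes with integrals by Lemma~\ref{lem:unique}.

We claim that $\Delta\eta\colon M\to H\otimes H$ is a coevaluation. The map $(\delta_{\VF}\otimes\id)(\id\otimes\Delta)\colon H\otimes H\to H$ is given by the span $\VF^2\xleftarrow{\Delta}\VF\xrightarrow{\id}\VF$. So it is the function $(y,x)\mapsto 1_{x=y}[y]$ in $\pi_0H(\VF^2)$. By \eqref{eq:eta} and (I1),
\[(\delta_{\VF}\otimes\id)(\id\otimes\Delta\eta)=\int1_{x=y}\,[y]\,dx=[y]=\id_H.\]
The other triangle identity follows, since $\delta_{\VF}$ and $\Delta$ are symmetric.

For $X=\kk$ and $X=\Gamma$, the span $\pt\leftarrow X\to X\times X$ is a coevaluation already in $\Span$. We have $\delta_{X\times Y}=\delta_X\otimes\delta_Y$, so the proposition holds for all finite products of sorts. Every definable set $X$ is a subset of such a product, and it has a definable complement $X'$. The pairing on $H_{X\sqcup X'}=H_X\oplus H_{X'}$ is the orthogonal sum of $\delta_X$ and $\delta_{X'}$. So $H_X$ is a retract of a dualizable object and $\delta_X$ is perfect.
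\end{proof}

Duality provides transfers along all definable maps. We record this for diagrams, as we will need it in Section~\ref{sec:compare}. Let $W$ be a space. A diagram $X\colon W\to\Def_F$ gives an object $H_X$ of $\Fun(W,\cI)$. The pairing $\delta_X$ on it is perfect, because this can be checked pointwise. For a map of diagrams $f\colon X\to S$, let $f^t\colon H_S\to H_X$ be the unique homotopy class with
\[\delta_X(\id\otimes f^t)=\delta_S(f\otimes\id).\]

\begin{lemma}\label{lem:transfer}
The following hold in the homotopy category of $\Fun(W,\cI)$.
\begin{enumerate}
\item $(gf)^t=f^tg^t$ and $(f\times g)^t=f^t\otimes g^t$. If $f$ is pointwise auxiliary, then $f^t$ is given by the span $S\xleftarrow{f}X\xrightarrow{\id}X$.
\item Let $g\colon S'\to S$ be a map, and let $f'$ and $g'$ be the projections from $X\times_SS'$ to $S'$ and $X$. Then $f^tg=g'f'^t$.
\item If $p\colon X\to\pt$ is the projection, then the dimension of $H_X$, that is, the trace of its identity, is $pp^t$.
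\item If $W=\pt$, then precomposition with the transpose of $S\times\VF\to S$ is the integral.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two identities in (1) follow from the definition. For the third, the given span satisfies the defining equation of $f^t$, since both sides are then the span $X\times S\leftarrow X\to\pt$ defined by the graph of $f$.

For (2), factor $f$ as its graph $X\to X\times S$ followed by the projection to $S$. The graph is auxiliary, so for it the identity holds in the span category. The transpose of the projection is $p^t\otimes\id$, which commutes with $\id\otimes g$.

For (3), we have $(\delta_X\otimes\id)(\id\otimes\Delta p^t)=\Delta^t(\id\otimes p^t)=\id$ by (1). So $\Delta p^t$ is the coevaluation, and the dimension is $\delta_X\Delta p^t=pp^t$.

For (4), \eqref{eq:eta} and (I1) show that $\eta$ is the transpose of $\VF\to\pt$. Now use \eqref{eq:eta} again.
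\end{proof}

We need one general fact. Let $\cE$ be a small, stable, idempotent complete, symmetric monoidal $\infty$-category in which every object is dualizable. Then the dimension defines a map of $E_\infty$-semirings
\begin{equation}\label{eq:dim}
(\cE^\simeq,\oplus,\otimes)\longrightarrow\Omega^\infty\End(\one_{\cE}),
\end{equation}
naturally in $\cE$. It even extends to a map of $E_\infty$-rings on the algebraic $K$-theory of $\cE$; see \cite{TV} and \cite[\S6, in particular Remark 6.6]{HSS}.

\begin{proof}[Proof of Theorem \ref{thm:int}]
The functor $X\mapsto H_X$ from $\Def_F$ to $\cI$ is symmetric monoidal and preserves finite coproducts. By Proposition~\ref{prop:dual} it takes values in the dualizable objects. Composing with \eqref{eq:dim} and passing to group completions, we obtain a map of $E_\infty$-rings
\[\dim\colon K(\Def_F)\longrightarrow K(\Aux_F)[\LL^{-1}].\]
An auxiliary set $A$ is dualizable already in $\Span$. So the same construction in $\cC$ gives an $E_\infty$-ring endomorphism $\theta$ of $K(\Aux_F)$. By naturality, the restriction of $\dim$ to $K(\Aux_F)$ is $\theta$ followed by localization.

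The dimension of $A$ in $\Span$ is the span $\pt\leftarrow A\times_{A\times A}A\to\pt$, whose middle term is naturally isomorphic to $A$. So the restriction of $\Omega^\infty\theta$ to the groupoid $\Aux_F$ is homotopic to the canonical map. By the group completion theorem, $\Omega^\infty\theta$ induces the identity on components and on homology. As it is a map of infinite loop spaces, $\theta$ is an equivalence. It fixes $\LL$, so it induces an automorphism of the localization, and we put
\[\Int=\theta^{-1}\circ\dim.\]
This has the required restriction. The formula for $\Int[X]$ follows from Lemma~\ref{lem:transfer}, by factoring $X\to\pt$ as the inclusion into $A\times\VF^n$ followed by projections.
\end{proof}

\section{The value group}\label{sec:gamma}

It remains to pass from $\Aux_F$ to $\Var_k$. By (QE), a definable subset of $\kk^a\times\Gamma^b$ is a finite disjoint union of products $Y\times Z$. Here $Y$ is constructible over $k$, and $Z$ is defined by $\QQ$-linear equations and inequalities with constants in $\Lambda=v(F^\times)\otimes\QQ$. Applying this to graphs, we see that a definable map between such sets is piecewise the product of a constructible map and an affine map, the latter with rational linear part and constants in $\Lambda$.

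Replacing $\Lambda$ by $0$ gives a subcategory $\Aux_k\subset\Aux_F$. It is the groupoid attached to the trivially valued field $k$. Its morphisms preserve the locus where all $\Gamma$-coordinates vanish. So there is a functor
\[o\colon\Aux_k\to\Var_k,\qquad X\mapsto X\cap(\kk^a\times\{0\}),\]
which is compatible with disjoint unions and products.

\begin{proposition}\label{prop:gamma}
The map $K(\Aux_k)\to K(\Aux_F)$ is an equivalence.
\end{proposition}

We first prove a statement about group homology. Let $\Pl_n(\Lambda)$ be the group of functions $\Gamma^n\to\ZZ$ with finite image and level sets definable over $\Lambda$, modulo those whose support has dimension less than $n$. It is a filtered colimit, over finite hyperplane arrangements, of the free abelian groups on the chambers. The group $G_n=\Lambda^n\rtimes\GL_n(\QQ)$ acts on it.

\begin{lemma}\label{lem:dilate}
The map $H_*(\GL_n(\QQ);\Pl_n(0))\to H_*(G_n;\Pl_n(\Lambda))$ is an isomorphism.
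\end{lemma}

\begin{proof}
Let $E_n$ be the cone of $\Pl_n(0)\to C_*(\Lambda^n;\Pl_n(\Lambda))$. This is a complex with an action of $\GL_n(\QQ)$, and we must show that its homotopy orbits vanish. Let $z$ be the central element $2\cdot\id$. Call a $\ZZ[z^{\pm1}]$-module \emph{positive} if it is a $\QQ$-vector space and each of its elements is killed by a product of factors $z-2^j$ with $j\ge1$. Positive modules are closed under kernels, cokernels, extensions and sums, and $z-1$ acts invertibly on them. So it suffices to show that the homology of $E_n$ is positive: the homotopy orbits for the central subgroup $\langle z\rangle$ then vanish already.

We have $E_0=0$. For $n\ge1$, write points of $\Gamma^n$ as $(x',x_n)$. Taking the jumps of a function across the hyperplanes $x_n=\ell(x')+\lambda$ gives a sequence
\[0\to\Pl_{n-1}(\Lambda)\to\Pl_n(\Lambda)\to\bigoplus_{\ell\in\QQ^{n-1}}\bigoplus_{\lambda\in\Lambda}\Pl_{n-1}(\Lambda)\to0 .\]
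It is exact, because a function without jumps is generically independent of $x_n$, and the functions $\phi(x')1_{x_n>\ell(x')+\lambda}$ realize all jumps. It is equivariant for $\Lambda^n\rtimes\langle z\rangle$, and it receives a map from the corresponding sequence for $\Lambda=0$. We consider the cones associated with the outer terms.

In the right-hand term, the summand indexed by $\ell$ is induced from the subgroup $\{(\lambda',\ell(\lambda'))\}\cong\Lambda^{n-1}$ of $\Lambda^n$, which is stable under $z$. By Shapiro's lemma, the associated cone is $\bigoplus_\ell E_{n-1}$.

On the left-hand term, the last factor of $\Lambda^n$ acts trivially. For $j\geq 1$ we have $H_j(\Lambda;\ZZ)=\bigwedge^j_{\QQ}\Lambda$, on which $z$ acts by $2^j$. By the K\"unneth formula, the homology of the associated cone is the sum of $H_*(E_{n-1})$ and the groups
\[H_*(\Lambda^{n-1};\Pl_{n-1}(\Lambda))\otimes\textstyle\bigwedge^j_\QQ\Lambda,\qquad j\ge1.\]
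The element $z$ acts trivially on $\Pl_{n-1}(0)$. So by induction, each element of the first tensor factor is killed by a product of factors $z-2^i$ with $i\ge0$, and the tensor product is positive. Thus both outer cones have positive homology, and so does $E_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
In this proof, the \emph{dimension} of $X\subset\kk^a\times\Gamma^b$ is the dimension of its projection to $\Gamma^b$. It is preserved by definable bijections. We obtain an exhaustive filtration of $\Aux_F$ by subgroupoids $\Aux^{\le n}$, and likewise for $\Aux_k$. It suffices to compare the graded pieces.

Call a definable subset of $X\in\Aux^{\le n}$ \emph{large} if its complement has dimension less than $n$. The cofibre of $\Aux^{\le n-1}\to\Aux^{\le n}$ in $E_\infty$-monoids is given by the bar construction. This is the classifying space of the category whose objects are those of $\Aux^{\le n}$ and whose morphisms are the definable injections with large image. That category maps to the groupoid $\cT_n$ with the same objects, whose morphisms are the definable bijections between large subsets, modulo agreement on a large subset. The comma category over each object of $\cT_n$ is cofiltered. By Quillen's Theorem~A, the $n$-th graded piece is therefore $K(\cT_n)$.

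A \emph{chart} on $X\in\cT_n$ is a definable map from a large subset of $X$ to $\Gamma^n$ whose fibres have dimension at most $0$, again modulo agreement on a large subset. Let $\cP_n$ be the groupoid of objects with a chart. A definable family of constructible sets over $\Gamma^n$ is constant on the chambers of some hyperplane arrangement, and the same holds for families of bijections. So $\cP_n$ is the filtered colimit, over all arrangements, of the products of copies of $\Var_k$ indexed by the chambers. Hence there is a $G_n$-equivariant isomorphism
\[\pi_jK(\cP_n)\cong\Pl_n(\Lambda)\otimes K_j(\Var_k).\]

Every object of $\cT_n$ admits a chart. So $\cT_n$ is the geometric realization of the \v{C}ech nerve of $\cP_n\to\cT_n$. An object with charts $\phi_0,\dots,\phi_p$ decomposes uniquely as a finite disjoint union of pieces indexed by $(g_1,\dots,g_p)\in G_n^p$, such that $\phi_i=g_i\phi_{i-1}$ on the corresponding piece. This identifies the \v{C}ech nerve with the bar construction $[p]\mapsto\bigoplus_{G_n^p}\cP_n$ in $E_\infty$-monoids. It follows that
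\[K(\cT_n)\simeq K(\cP_n)_{hG_n}.\]
All these identifications are natural in $\Lambda$. Since $\Pl_n(\Lambda)$ is torsion-free, Lemma~\ref{lem:dilate} remains true after tensoring the coefficients with $K_j(\Var_k)$. The homotopy orbit spectral sequence completes the proof.
\end{proof}

Let $\chi\colon K(\Aux_F)\simeq K(\Aux_k)\to K(\Var_k)$ be the map of $E_\infty$-rings induced by $o$. It satisfies $\chi(\LL)=\LL$ and $\chi(\rho)=0$, so its localization sends $\beta$ to $1$. We define $\Vol$ to be the composite
\[K(\Var_F)\xrightarrow{X\mapsto X(\VF)}K(\Def_F)\xrightarrow{\Int}K(\Aux_F)[\LL^{-1}]\xrightarrow{\chi}K(\Var_k)[\LL^{-1}].\]

\section{Comparison with classical constructions}\label{sec:compare}

\subsection{Comparison with base change}
Let $F_0\subset F$ be a subfield with the same residue field $k$. The functor $\Phi\colon\Def_{F_0}\to\Def_F$ preserves finite limits, disjoint unions and auxiliary maps. So it induces a symmetric monoidal functor $\Phi_!$ between the corresponding categories $\cC$, whose right adjoint is restriction along $\Phi$. Restriction preserves integrable Mackey functors. Hence $\Phi_!$ preserves local equivalences and descends to a symmetric monoidal functor between the categories $\cI$. By the naturality of \eqref{eq:dim}, the functor $\Phi$ commutes with $\dim$ and with $\theta$. It commutes with $\chi$ by construction. Therefore
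\begin{equation}\label{eq:natural}
\Vol_{F_0}\simeq\Vol_F\circ(-\times_{F_0}F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By \eqref{eq:natural} we may assume that $F=k$, with the trivial valuation. By Hensel's lemma, a maximal subfield $k'\subset\cO$ containing $k$ maps isomorphically onto $\kk$. For $X\in\Def_k$, let $\ev(X)$ be the set of points of $X$ whose $\VF$-coordinates lie in $k'$ and whose $\Gamma$-coordinates vanish. If we identify $k'$ with $\kk$, then (QE) shows that $\ev(X)$ is constructible over $k$.

A definable map $f$ preserves such points. Indeed, let $x\in\ev(X)$. By (QE), each coordinate of $f(x)$ is the unique solution of a condition in which the polynomials $p_i$ have coefficients in $k'$ and no nonzero constant from $\Gamma$ occurs. A $\Gamma$-coordinate must therefore be $0$. A $\VF$-coordinate must be a root of a nonzero $p_i$, since otherwise the condition would hold on a ball around it. So it lies in $k'$. We obtain a functor $\ev\colon\Def_k\to\Cons_k$ that preserves finite limits and disjoint unions. It restricts to $o$ on $\Aux_k$, and it sends $X(\VF)$ to $X$ for $X\in\Cons_k$.

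Consider Mackey functors on the category of all spans in $\Cons_k$. If $N$ is an $\LL$-local one, then $N\circ\ev$ is integrable, the integral being the transfer along $\ev(S)\times\mathbb A^1\to\ev(S)$. Properties (I1) and (I2) are clear. Property (I3) holds because $\ev(\beta)=1$ and, for $a\in k'$, the ball $B(a,c,0)$ contains exactly one point of $k'$.

As above, it follows that $\ev$ induces a symmetric monoidal functor from $\cI$ to the $\LL$-local spectral Mackey functors on $\Cons_k$. On endomorphisms of the unit it is the map induced by $o$. Let $\theta'$ be the automorphism of $K(\Var_k)$ defined, in the same way as $\theta$, by dimensions in the category of spans in $\Cons_k$. The naturality of \eqref{eq:dim} gives $o\circ\dim\simeq\theta'\circ\ev$ and $o\circ\theta\simeq\theta'\circ o$. Hence $o\circ\Int\simeq\ev$ as maps to $K(\Var_k)[\LL^{-1}]$, which proves the claim.
\end{proof}

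\subsection{Comparison with the motivic volume on $K_0$}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:natural} it suffices to treat the field $F$ of Puiseux series. Let $\pi=t^{1/n}$, and let $\cX$ be a regular, proper and flat $k[[\pi]]$-scheme whose special fibre $\sum_{i\in I}E_i$ is a reduced strict normal crossings divisor. For $\emptyset\neq J\subset I$, let $E_J^\circ$ be the locus of points that lie on $E_i$ exactly for $i\in J$. By resolution of singularities and semistable reduction, the classes $[\cX_F]$ generate $K_0(\Var_F)$. The motivic volume sends $[\cX_F]$ to
\[\sum_{\emptyset\ne J\subset I}(1-\LL)^{|J|-1}[E_J^\circ];\]
see \cite[\S3.1]{NS}. We verify this formula for $\Vol$.

We have $\cX(\VF)=\cX(\cO)$. Partition $E_J^\circ$ into finitely many locally closed subsets $E$, each contained in an open subscheme of $\cX$ that has an \'etale map to
\[\operatorname{Spec}k[[\pi]][x_j\ (j\in J),\ y_1,\dots,y_m]\big/\bigl(\textstyle\prod_jx_j-\pi\bigr),\]
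with $x_j$ a local equation of $E_j$. By Hensel's lemma, these coordinates identify the points of $\cX(\cO)$ that reduce to $e\in E(\kk)$ with
\[\bigl\{(x_j): v(x_j)>0,\ \textstyle\prod_j x_j=\pi\bigr\}\times\prod_iB(0,y_i(e),0).\]
After eliminating one $x_j$, the first factor is a disjoint union of products of $|J|-1$ balls $B(0,c_j,s_j)$. These are indexed by $(\kk^\times)^{|J|-1}$ times the open simplex $\{s_j>0,\ \sum s_j<v(\pi)\}$. The simplex has class $(-1)^{|J|-1}$ by \eqref{eq:interval}. By Theorem~\ref{thm:int} and (I3), $\Int$ sends the set of points reducing into $E$ to $(1-\LL)^{|J|-1}[E]\,\beta^{|J|-1+m}$. Now apply $\chi$ and sum over $E$ and $J$.
\end{proof}

\subsection{Comparison with reduction}
The fibres of the reduction map of a smooth scheme are open polydiscs, but a group action need not preserve any coordinates on them. To handle this, we repeat the averaging argument of Lemma~\ref{lem:unique} on one skeleton at a time.

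\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We may assume that $\cX$ has pure relative dimension $n$. Using a finite affine cover, we regard $X=\cX(\cO)=\cX(\VF)$ and $\bar X=\cX(\kk)$ as definable $G$-sets, with reduction map $y\mapsto\bar y$.

Suppose that $\bar y=\bar z$, and choose \'etale coordinates $t_1,\dots,t_n$ near this point. Put
\[d(y,z)=\min_iv\bigl(t_i(z)-t_i(y)\bigr).\]
If $s=d(y,z)$ is finite, let $\xi(y,z)$ be the nonzero tangent vector to $\bar X$ at $\bar y$ with coordinates $\ac_s(t_i(z)-t_i(y))$. For a regular function $g$ near $\bar y$, the difference $g(z)-g(y)$ agrees with $\sum_i\partial_ig(y)\,(t_i(z)-t_i(y))$ up to an element of valuation at least $2s$. So $d$ and $\xi$ do not depend on the coordinates, and they are $G$-equivariant. Put $d(y,z)=0$ if $\bar y\ne\bar z$. For $r\ge0$, $s>0$ and a nonzero tangent vector $\xi$ at $\bar y$, let
\[B(y,0,r)=\{z: d(y,z)>r\},\qquad B(y,\xi,s)=\{z:d(y,z)=s,\ \xi(y,z)=\xi\}.\]
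By Hensel's lemma, the coordinates identify each of these sets with a product of $n$ balls of the form $B(a,c,r)$ or $B(a,c,s)$. If $z\in B(y,\xi,s)$, then $B(z,0,s)=B(y,\xi,s)$.

Let $W\to BG$ be a map from a finite CW complex. Let $M'$ be the direct factor of $M$ defined by the idempotent $1+\rho$, so that $\rho=0$ in $M'$. For a definable $G$-set $S$, put $N(S)=[H_S,M']$, computed in $\Fun(W,\cI)$ with $M'$ constant. These are commutative rings. By Lemma~\ref{lem:transfer}(1) and (2), they have functorial transfers along all equivariant maps, which satisfy base change and the projection formula. We write these transfers as integrals, or as sums if the map is auxiliary.

Let $N^{(p)}(S)\subset N(S)$ be the ideal of elements that vanish on the $(p-1)$-skeleton of $W$. This filtration is multiplicative, it is preserved by pullbacks and transfers, and it vanishes for $p>\dim W$. Put
\[b(y,\xi,s)=\int_{B(y,\xi,s)}1\,dz,\qquad \varepsilon(y,r)=b(y,0,r)-1 .\]
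By Lemma~\ref{lem:transfer}(4) and (I3), $b\equiv1$ modulo $N^{(1)}$. In particular, $b$ is a unit.

We show by induction that $\varepsilon\in N^{(p)}$ for all $p\ge1$. Suppose that this holds for $p$, and let $\equiv$ denote congruence modulo $N^{(p+1)}$. For $\xi\neq0$ we have
\[b(y,\xi,s)\bigl(b(y,\xi,s)-1\bigr)=\int_{B(y,\xi,s)}\varepsilon(z,s)\,dz .\]
So $b(y,\xi,s)-1$ lies in $N^{(p)}$ and is congruent to the right-hand side. Decompose $B(y,0,r)$ as in \eqref{eq:ball}. Since $\sum_{s>r}1=\rho=0$, we get
\[\varepsilon(y,r)=\sum_{s>r}\sum_{\xi\ne0}\bigl(b(y,\xi,s)-1\bigr)\equiv\sum_{s>r}\int_{d(y,z)=s}\varepsilon(z,s)\,dz .\]
For $x\in X$ and $r\ge r_0\ge0$, put $u(x,r_0,r)=\int_{B(x,0,r_0)}\varepsilon(y,r)\,dy$. We integrate the last congruence over $y\in B(x,0,r_0)$ and interchange $y$ and $z$. The integral $\int_{d(y,z)=s}1\,dy=\sum_{\xi\neq0}b(z,\xi,s)$ equals $\LL^n-1$ modulo $N^{(1)}$. Hence
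\[u(x,r_0,r)\equiv(\LL^n-1)\sum_{s>r}u(x,r_0,s).\]
This says that $R_nu\equiv0$, so $u\equiv0$ by \eqref{eq:R}. As $u(x,r,r)=b(x,0,r)\,\varepsilon(x,r)$, we conclude that $\varepsilon\in N^{(p+1)}$.

Thus $\varepsilon=0$. Let $\bar b\in N(\bar X)$ be the transfer of $1$ along the reduction map. It is a unit, because the fibres of this map are products of balls $B(0,c,0)$ in local coordinates. Its pullback to $X$ is $b(y,0,0)=1$. The projection formula gives $\bar b^2=\bar b$, so $\bar b=1$. By Lemma~\ref{lem:transfer}(3), the dimensions of $H_X$ and $H_{\bar X}$ agree in $N(\pt)=[W,\Omega^\infty M'(\pt)]$.

The map $\chi\theta^{-1}$ factors through $M'(\pt)$, since it sends $\rho$ to $0$. Therefore $\Vol\circ[\cX_F]$ and $\chi\circ\Int\circ[\bar X]$ are homotopic on $W$. The set $\bar X$ is auxiliary and has no $\Gamma$-coordinates. So the second map is $[\cX_k]$ by Theorem~\ref{thm:int}.
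\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Corollary \ref{cor:main}]
An algebraically closed valued field admits an angular component map, since the multiplicative group of its residue field is divisible.

(1) Let $s_0$ be a specialization of $s$, and put $F=\overline{\kappa(s)}$. By Chevalley's extension theorem, $F$ has a valuation ring $\cO_F$ that dominates the local ring of $\overline{\{s\}}$ at $s_0$ and whose residue field is an algebraic closure of $\kappa(s_0)$. Pull back $\cX$ and $\cY$ to $\cO_F$. Theorem~\ref{thm:main}(2), applied to the projective line, shows that $\Vol(\LL)=\LL$. So $\Vol$ extends to $K(\Var_F)[\LL^{-1}]$. By the same statement, it sends $[\cX_{\bar s}]_*\alpha$ to $[\cX_{\bar s_0}]_*\alpha$, and likewise for $\cY$.

(2) In both cases $F$ has a valuation that is trivial on $k$, has residue field $k$, and admits an angular component map. For algebraically closed fields this follows again from Chevalley's theorem. By Theorem~\ref{thm:main}(3), the extension of $\Vol$ to $K(\Var_F)[\LL^{-1}]$ is a retraction.
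\end{proof}

\end{document}
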